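\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd,tikz}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}
\def\Z{\mathbb Z}
\def\Fp{\mathbb F_p}
\def\CP{\mathbb{CP}^\infty}
\def\kut{\widetilde{ku}}
\def\E{\mathcal E}
\def\cZ{\mathcal Z}
\def\cB{\mathcal B}
\def\M{\mathcal M}
\def\m{\mathfrak m}
\def\La{\Lambda}
\def\Cb{\overline C}
\def\im{\operatorname{im}}
\def\eps{\varepsilon}

\begin{document}

\title[Connective $K$-theory of $K(\Z/p^r,2)$]{The connective $K$-theory of the Eilenberg-MacLane spaces $K(\Z/p^r,2)$ and $K(\Z,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adams spectral sequence, connective $K$-theory, Eilenberg-MacLane spaces, power operations}

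\begin{abstract}
We determine $ku^*(K(\Z/p^r,2))$ and $ku_*(K(\Z/p^r,2))$ as modules over the coefficient ring, for every prime $p$ and every $r\ge2$. The case $r=1$ is due to Davis and Wilson. We find all Adams differentials and all extensions, and obtain a direct sum of explicit finite modules. The limiting case $r=\infty$ gives the $p$-adic connective $K$-cohomology of $K(\Z,3)$.
\end{abstract}

\maketitle

\section{Main results}\label{intro}

In \cite{DW}, Davis and Wilson determined the connective $K$-theory of $K(\Z/p,2)$ by combining the Adams spectral sequence (ASS) with the mod $p$ calculation of \cite{DRW}. Davis \cite{D} later treated the real theory of $K(\Z/2,2)$. For $K(\Z/p^r,2)$ with $r\ge2$, the reduced periodic theory vanishes \cite{AH} and the Brown-Peterson cohomology is known \cite{RWY,T}, but we know of no calculation of the connective theory beyond low gradings. We extend the theorem of Davis and Wilson to all $r$, including $r=\infty$. Noncyclic groups, and the spaces $K(\Z/p^r,n)$ with $n\ge3$, are not treated.

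Let $K=K(\Z/p^r,2)$ and $X=K(\Z,3)$. As in \cite{DW}, $ku$ denotes the Adams summand of connective $K$-theory $bu$. We complete it at $p$, which does not change the reduced groups of $K$. Thus $R=ku^*=\Z_p[v]$, where $\Z_p$ is the ring of $p$-adic integers and $|v|=-2(p-1)$. An $R$-module is \emph{trivial} if $p$ and $v$ act as zero. The trivial summands below are enumerated at the end of Section \ref{E2sec}.

Put $s=r-1$ and
\[
N_j=\max(1,p^{j-s}),\qquad a_j=\frac{p^{j+1}-N_j}{p-1},\qquad b_j=a_j-j,\qquad e_j=a_j-a_{j-1}.
\]
So $a_j=p^j+p^{j-1}+\cdots$, with $\min(r,j+1)$ terms. For $N\ge1$, let $k(N)=s+\nu(N)$, where $\nu$ is the exponent of $p$. Then $j\le k(N)$ if and only if $N_j\mid N$.

Generators are named by monomials in classes $y$, $q$, and $z_j$ ($j\ge0$), with $|y|=2$, $|q|=2p+1$, and $|z_j|=2(p^{j+1}+1)$. Multiplying a module by a monomial shifts its grading. Let $\La_j$ be the set of monomials in the $z_i$, $i\ge j$, with all exponents less than $p$. Let $Y_j=y^{N_{j+1}-N_j}$.

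\begin{defin}\label{ABdef}
The $R$-module $B_k$ has generators $z_jW$, where $1\le j\le k$ and $W=W_j\cdots W_{k-1}$ is a word with letters $W_i\in\{Y_i,z_i^{p-1}\}$. The relations are
\[
v^{b_j}\cdot z_jW=0,\qquad p\cdot z_jW=v\cdot z_{j-1}(z_{j-1}^{p-1}W)+v^{e_{j+1}}\cdot z_{j+1}W'.
\]
The first term on the right is present only if $j\ge2$, and the second only if $W=Y_jW'$.

The module $A_k$ is defined in the same way, with two changes. It has one more generator, $z_0Y_0\cdots Y_{k-1}$, and $a_j$ replaces $b_j$ for the generators $z_jY_j\cdots Y_{k-1}$, $0\le j\le k$.
\end{defin}

Figure \ref{fig} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=.5]
\draw (-.5,0)--(6.5,0);
\draw (0,0)--(1,1)--(1,0)--(6,5);
\draw (4,0)--(6,2);
\draw[dashed] (4,0)--(4,3) (5,1)--(5,4) (6,0)--(6,5);
\foreach \x/\y in {0/0,1/1,1/0,2/1,3/2,4/3,5/4,6/5,4/0,5/1,6/2,6/0} \node at (\x,\y) {$\bullet$};
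\foreach \x/\d/\n in {0/20/z_1^2,1/18/z_2,4/12/yz_1,6/8/yz_0} {\node at (\x,-.8) {$\d$};\node at (\x,-1.8) {$\n$};}
\end{tikzpicture}
\caption{$A_2$ for $K(\Z/4,2)$. Diagonal lines are multiplication by $v$, vertical lines are multiplication by $2$, and exotic extensions are dashed.}\label{fig}
\end{figure}

Consider the monomials $y^iM$ with $N_k\mid i$ and $1\ne M\in\La_k$. Let $i'$ be the least nonnegative residue of $i$ modulo $N_{k+1}$, and let $e$ be the exponent of $z_k$ in $M$. Let $\M_k$ be the set of these monomials for which $y^{i'}z_k^e\notin\{Y_k,z_k^{p-1}\}$.

\begin{thm}\label{evthm}
For every prime $p$ and every $r\ge2$, the $R$-module $\kut^{\rm ev}(K)$ is isomorphic to the direct sum of a trivial module and
\[
\bigoplus_{N\ge1}y^{N-N_{k(N)}}A_{k(N)}\ \oplus\ \bigoplus_{k\ge1}\ \bigoplus_{y^iM\in\M_k}y^iM\,B_k.
\]
\end{thm}

For the odd gradings, put $z_{i,\ell}=z_i(z_i\cdots z_{\ell-1})^{p-1}$. For $\ell>k$, let $S_{k,\ell}$ have generators $z_{1,\ell},\dots,z_{\ell-k,\ell}$ and relations
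\[
v^{k+1}z_{i,\ell}=0,\qquad pz_{1,\ell}=0,\qquad pz_{i,\ell}=vz_{i-1,\ell}\quad(i\ge2).
\]

\begin{thm}\label{oddthm}
For every prime $p$ and every $r\ge2$, the $R$-module $ku^{\rm odd}(K)$ is isomorphic to the direct sum of a trivial module and
\[
\bigoplus_{N\ge1}\ \bigoplus_{\ell>k(N)}\ \bigoplus_{M:\ z_\ell M\in\La_\ell}qy^{N-1}M\,S_{k(N),\ell}.
\]
\end{thm}

If we set $r=1$, then $a_j=p^j$ and $b_j=p^j-j$, and these statements become the main theorems of \cite{DW}, up to the names of generators and some trivial summands.

Davis and Greenlees \cite[Section 3]{DG} proved that if $\kut_*(K)$ is $(p,v)$-power torsion, then it is Pontryagin dual to $\kut^{*+2p}(K)$. The hypothesis holds by \cite{AH}, so the homology is determined too.

\begin{cor}
The $ku_*$-module $\kut_*(K)$ is the Pontryagin dual of the sum of the modules in Theorems \ref{evthm} and \ref{oddthm}, with gradings lowered by $2p$.
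\end{cor}

For example, $\kut_n(K(\Z/4,2))$ is $\Z/4$, $\Z/8\oplus\Z/2$, and $(\Z/4)^2\oplus\Z/2$ for $n=2$, $4$, and $6$.

For $r=\infty$, take $N_j=1$ for all $j$. There is then a surjection $A_k\to A_{k-1}$ which deletes a final letter $Y_{k-1}$ and sends all other generators to $0$.

\begin{thm}\label{Xthm}
With $r=\infty$, the $R$-module $\kut^*(X)$ is isomorphic to the direct sum of a trivial module, $\varprojlim A_k$, and the modules $z_k^eM\,B_k$ for $k\ge1$, $1\le e\le p-2$, and $M\in\La_{k+1}$.
\end{thm}

The recursive shape of $A_k$ and $B_k$, and the modules $S_{k,\ell}$, come from \cite{DW}. Closely related modules were found earlier by Angeltveit, Hill, and Lawson \cite{AHL} in topological Hochschild homology, and our use of cap products is similar to theirs. Lifts of the $z_j$ to $BP$-cohomology, and relations among them, appear in \cite{RWY,T}. Comparing power operations in $K$-theory with Steenrod operations goes back to Atiyah \cite{At}.

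Our proof does not use the case $r=1$ or the mod $p$ theory. Its main device is the following. No power of $y$ survives the ASS, but suitable products $y^Pz_\ell$ do, and multiplication by $z_\ell$ is injective in a range. So a differential or an extension can be multiplied by $y^Pz_\ell$ and then divided by $z_\ell$.

In Section \ref{E2sec} we compute the $E_2$-term and introduce an auxiliary theory $ku'$. In Section \ref{difsec} we determine the differentials. Theorems \ref{evthm}, \ref{oddthm}, and \ref{Xthm} are proved in Sections \ref{extsec}, \ref{oddsec}, and \ref{Xsec}.

\section{The $E_2$-term of the ASS}\label{E2sec}

From now on $r\ge2$. Then $a_0=b_0=1$, $b_1=e_1=p$, and for $j\ge1$
\[
b_j-b_{j-1}=e_j-1,\qquad e_j\le p^j,\qquad j<e_j\le b_j<a_j\le e_{j+1}.
\]
We use these facts without comment. The symbol $\doteq$ means equality up to a unit of $\Z_p$. We write $H^*$ for mod $p$ cohomology, and $P^i=Sq^{2i}$ if $p=2$.

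Let $u_0\in H^3X$ be the fundamental class, $u_{j+1}=P^{p^j}u_j$, and $z_j=Q_0u_{j+1}$. By \cite{C,S}, $H^*X$ is free over $\Fp[z_0,z_1,\dots]$ on the square-free monomials in the $u_j$. With $z_{-1}=0$, we have
\[
Q_0u_0=0,\qquad Q_1u_0=-z_0,\qquad Q_1u_{j+1}=z_{j-1}^p,\qquad Q_0z_j=Q_1z_j=0.
\]
Also $P^iz_j=0$ for $0<i\le p^{j+1}$, except for
\begin{equation}\label{Pz}
P^1z_j=z_{j-1}^p,\qquad P^{p^{j+1}}z_j=z_{j+1}.
\end{equation}
The fibration $\CP\to K\to X$ gives $H^*K=\Fp[y]\otimes H^*X$, and $Q_0y=Q_1y=0$ since $r\ge2$.

The $Q_0$-homology of $H^*X$ has basis $1,u_0$. The classes $y^N$ restrict nontrivially to $\CP$, so they are not reductions of torsion classes. Hence, for both $K$ and $X$, the reduced even-graded $p$-adic cohomology is killed by $p$, and each $y^iu_0$ is the reduction of an integral class. By \cite{AH}, $\kut^n$ of either space vanishes for $n\le0$, so all reduced classes are $v$-power torsion.

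\subsection*{An auxiliary theory}
We have $ku^*(B\Sigma_p)=R[[\tau]]/(\tau(p-v\tau))$, where $p-v\tau$ generates the transfer ideal. After rescaling $v$, we may assume that $\tau$ reduces to $-x^{p-1}$, where $x$ generates $H^2B\Z/p$. Let
\[
ku'=\Sigma^{2(p-1)}F(B\Sigma_p,ku),
\]
the reduced function spectrum. Multiplication by $\tau$ defines a map $\iota:ku\to ku'$ and a self-map $t$ of $ku'$, of grading $2(p-1)$. Frobenius reciprocity gives $vt=p$. The coefficients are $R[t]/(vt-p)$.

\begin{lem}\label{lift}
Let $T$ be $K$ or $X$, and let $\xi\in\kut^{\rm ev}(T)$.
\begin{itemize}
\item[(a)] $p\xi$ is divisible by $v$.
\item[(b)] Every reduced even-graded class in $ku'^*(T)$ lies in $\im\iota+\ker v$.
\item[(c)] If $\iota\xi=pw$, then $\xi=p\xi'$ for some $\xi'$ with $v\iota\xi'=vw$.
\item[(d)] There is a $ku$-module map $\mu_\xi:ku'\to F(T,ku)$ with $\mu_\xi\iota=\xi$. If $p\xi=v\xi'$ and $\mu_{\xi'}$ is given, we may arrange that $\mu_\xi t=\mu_{\xi'}$.
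\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $p\xi$ maps to $0$ in $p$-adic cohomology.

For (b), let $F_n$ be the connective cover of $ku'$ whose coefficients are generated by $1,\dots,t^n$. Thus $F_0=ku$, and $F_n/F_{n-1}$ is a shift of $H\Z_p$. By connectivity, our class comes from some $F_n$. If $n\ge1$, its image in $(F_n/F_{n-1})^*(T)$ is killed by $p$, so is the Bockstein of some $h\in H^*T$. The cofiber of $v:\Sigma^{2(p-1)}F_n\to F_{n-1}$ is a sum of copies of $H\Fp$ on $1,\dots,t^{n-1}$. Since $vt^n=pt^{n-1}$, the boundary of $ht^{n-1}$ projects to this same Bockstein, up to sign. It is killed by $v$. Subtracting it reduces $n$, and we iterate.

The square
\[
\begin{CD}
ku @>p>> ku\\
@Vv\iota VV @VV\iota V\\
\Sigma^{-2(p-1)}ku' @>t>> ku'
\end{CD}
\]
is a homotopy pullback and pushout, since both horizontal cofibers have coefficients $R/p$. This gives (c) and the second part of (d). Finally, (a) gives a sequence $\xi=\xi_0,\xi_1,\dots$ with $p\xi_i=v\xi_{i+1}$. The homomorphism $t^i\mapsto\xi_i$ is realizable, because $R[t]/(vt-p)$ has projective dimension one over $R$.
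\end{proof}

Using the diagonal of $K$, we also regard $\mu_\xi$ as a $ku^*(K)$-linear map $ku'^*(K)\to ku^*(K)$, with $\mu_\xi(\iota\lambda)=\xi\lambda$.

\subsection*{Two spectral sequences}
Write $v^nku'$ for the $n$th stage of the $v$-Bockstein tower of $ku'$, and $\m^n$ for its connective cover. The coefficients of $\m^n$ form the ideal $(p,v)^n$, and the $\m^n$ are the usual Adams covers of $ku$. Both towers are Adams resolutions, so the resulting spectral sequences are natural from $E_2$ on. They converge, since the towers have trivial limit and $E_1$ is finite in each bigrading.

The group $(ku'/v)^*(T)$ is a shift of $\widetilde H^*(T_+\wedge B\Sigma_p;\Z_p)$. Let $\sigma\in H^*B\Sigma_p$ satisfy $Q_0\sigma=\tau$, so that $Q_1\sigma=-\tau^2$. Letting $ht^i$ correspond to $Q_0(\sigma\tau^ih)$ identifies this group with $H^*T[t]$, and the first Bockstein with $Q_1+tQ_0$. So $\iota$ induces on $E_1$-terms the inclusion
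\[
H^*T[h_0,v]\subset H^*T[t,v],\qquad h_0=vt,\qquad d_1\doteq vQ_1+h_0Q_0.
\]
In particular, the two spectral sequences agree after inverting $v$.

Let $V$ be the homology of $H^*K[t]$ with respect to $Q_1+tQ_0$. Put $q=u_1+tu_0$ and
\[
C=\Fp[t,z_1,z_2,\dots]/(tz_1,\ z_j^p+tz_{j+1}:j\ge1),\qquad \Cb=(z_1,z_2,\dots)\subset C.
\]
Without the relation $tz_1=0$, this ring is free over $\Fp[t]$ on $\La_1$. That relation kills $t^mM$, where $m$ is the least index occurring in $M$. So $C$ has basis $\{t^aM:a\ge0,\ M\in\La_{a+1}\}$. Since $t^az_\ell=\pm z_{\ell-a,\ell}$, we can rewrite the basis of $\Cb$ as
\[
\{z_jM:\ j\ge1,\ M\in\La_j\}.
\]
We say that $z_jM$ has \emph{level} $j$. It is killed by $t^j$ but not by $t^{j-1}$.

\begin{prop}\label{E2}
The module $V$ is free over $C[y]$ on $1$ and $q$.

In the $E_2$-term for $ku^*(K)$, the $v$-torsion is $\im Q_0Q_1\oplus\langle y^iz_0:i\ge0\rangle$. It lies in filtration $0$, and its elements are represented by classes killed by $v$. The quotient by it is the free $\Fp[v]$-module on $\Cb[y]\oplus q\Cb[y]$, in filtration $0$, and on the classes $v^at^ay^i$ and $v^{a+1}t^aqy^i$ with $a,i\ge0$.
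\end{prop}

\begin{proof}
It suffices to compute for $X$ and tensor with $\Fp[y]$. The complex $H^*X[t]$ consists of two copies, on $1$ and $q$, of the Koszul complex on $z_0,\ z_0^p+tz_1,\ z_1^p+tz_2,\dots$. This sequence is regular, since its first $n+1$ members cut out a curve in $\operatorname{Spec}\Fp[t,z_0,\dots,z_n]$. This gives $V$.

Modulo $v$, the homology of $H^*X[h_0,v]$ in filtration $n\ge1$ has basis $h_0^n$ and $h_0^nu_0$. These lift to the cycles $h_0^n$ and $h_0^{n-1}vq$. By the long exact sequence, $v$ is injective on $E_2$ in positive filtration, and its cokernel there is spanned by these cycles. Its kernel in filtration $0$ is $Q_1(\ker Q_0)=\im Q_0Q_1\oplus\langle z_0\rangle$.

Give $u_0$ weight $1$, and give $u_{j+1}$ and $z_j$ weight $p^j$. Then $d_1$ preserves weight. The part of $E_2$ of weight greater than $1$ is generated in filtration $0$, and it corresponds to $\Cb\oplus q\Cb$. Finally, the torsion classes come from the boundary map $H\Z_p\to\Sigma^{2p-1}ku$, whose image is killed by $v$.
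\end{proof}

Lift a basis of $\im Q_0Q_1$ through the map $H\Fp\to\Sigma^{2p}ku$. The lifts span a trivial submodule $\mathcal T$, which will be the trivial summand in our theorems.

To enumerate it, let $h(x)=\prod_{i\ge0}(1+x^{2p^i+1})/(1-x^{2p^{i+1}+2})$ and $c(x)$ be the Poincar\'e series of $H^*X$ and $\Cb$. The proof above gives the image and the homology of $Q_1$ on $\ker Q_0$. It follows that the series of $\mathcal T$ for $X$ is
\[
\frac{x^{2p-1}}{1+x^{2p-1}}\Bigl(\frac{x\,(h(x)-1-x^3)}{1+x}-x^{2p+2}-(1+x^{2p+1})c(x)\Bigr).
\]
For $K$, divide this by $1-x^2$.

\section{Differentials in the ASS}\label{difsec}

We first work in the spectral sequence for $ku'$, omitting powers of $v$. A class $w\in ku'^*(K)$ has a \emph{symbol} $\bar w\in V$, given by reduction mod $v$. The symbol of $\xi\in ku^*(K)$ is that of $\iota\xi$. Let $\delta:V\to ku'^*(K)$ be induced by the boundary map.

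The differentials are maps $d_n:\cZ_n\to V/\cB_n$, which raise the grading by $2n(p-1)+1$. Here $x\in\cZ_n$ means that $\delta x=v^{n-1}w$ for some $w$, and then $d_nx=\bar w$. They satisfy the Leibniz rule, because those of the ASS for $ku^*(K)$ do.

\begin{thm}\label{diff}
The elements of $C$ are permanent cycles. All differentials in $V$ are obtained by $C$-linearity from the following, in which $N\ge1$ and $k=k(N)$:
\begin{align}
d_{k+1}(y^N)&\doteq t^kqy^{N-1},\label{dy}\\
d_{b_j}(t^{j-1}qy^{N-1})&\doteq y^{N-N_j}z_j,\qquad 1\le j\le k.\label{dq}
\end{align}
\end{thm}

We need three lemmas. The first two use the power operation $P:ku^{2m}(T)\to ku^{2pm}(T\times B\Sigma_p)$, which comes from the $E_\infty$-structure of $ku$ and a Thom class for the complex permutation representation \cite{BMMS,MS}. It is multiplicative, it reduces mod $p$ to $\sum_i\tau^iP^{m-i}$, and
\[
P(\xi+\xi')=P(\xi)+P(\xi')+\frac{(\xi+\xi')^p-\xi^p-\xi'^p}{p}\,(p-v\tau),
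\]
where the fraction denotes an integral polynomial.

We have $P(v)=v^pu$, with $u$ in the pro-$p$ group $1+\Z_pv\tau$. Changing the Thom class multiplies $u$ by an arbitrary $(p-1)$st power in this group, so we may assume that $P(v)=v^p$. Let $\theta\xi\in ku'^*(T)$ be the reduced part $P(\xi)-\xi^p$.

\begin{lem}\label{zrel}
The $z_j$ lift to classes $z_j\in ku^*(X)$ such that $vz_0=0$ and
\[
pz_j+vz_{j-1}^p\in v^{p^{j+1}}\kut^*(X)\qquad(j\ge0).
\]
\end{lem}

\begin{proof}
Proposition \ref{E2} provides $z_0$. It also shows that every class of even grading strictly between $|z_0|$ and $|z_1|$ is divisible by $v$ modulo $\mathcal T$. Since $pz_0$ is divisible by $v$, it is therefore divisible by $v^p$.

Now suppose that $pz_j+vz_{j-1}^p=v^{p^{j+1}}\xi$. Apply $\theta$, and work modulo $pv\cdot ku'^*(X)$. The cross term in the sum formula vanishes. From $P(p)=p^p+(1-p^{p-1})v\tau$ we get $\theta(pz_j)\equiv p\,\theta z_j+v\iota z_j^p$. By Lemma \ref{lift}(b), $vP(z_{j-1})=vz_{j-1}^p+v\tau\lambda$ for some $\lambda\in ku^*(X)$. Taking the $p$th power and using $(v\tau)^2=pv\tau$ gives $\theta(vz_{j-1}^p)\equiv0$. Hence
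\[
p(\theta z_j+vw)+v\iota z_j^p=v^{p^{j+2}}\theta\xi
\]
for some $w$. By Lemma \ref{lift}(b) and (c), there is a class $z_{j+1}\in ku^*(X)$ which satisfies the next relation and has the same symbol as $\theta z_j$. By \eqref{Pz}, this symbol is
\[
z_{j+1}+t^{p^{j+1}-1}(z_{j-1}^p+tz_j)=z_{j+1}.
\]
Adding an element of $\mathcal T$ makes the mod $p$ reduction exactly $z_{j+1}$.
\end{proof}

We fix these classes and pull them back to $K$.

\begin{lem}\label{cycles}
If $j=0$, or if $y^iz_j$ is a permanent cycle, then $y^{pi}z_{j+1}$ is a permanent cycle.
\end{lem}

\begin{proof}
By Lemma \ref{lift}(b) and Proposition \ref{E2}, some $\xi\in ku^*(K)$ reduces to $y^iz_j$. The mod $p$ total power of $y^i$ is $y^{pi}+\tau g$, with $g$ a polynomial in $\tau$ and $y$. So $\theta\xi$ has symbol $y^{pi}z_{j+1}+g\cdot(z_j^p+tz_{j+1})=y^{pi}z_{j+1}$.
\end{proof}

\begin{lem}\label{dies}
{\rm(a)} $y^N\notin\cZ_{k(N)+2}$. \quad {\rm(b)} If $1\le j\le s$, then $t^{j-1}q\notin\cZ_{b_j+1}$.
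\end{lem}

\begin{proof}
(a) Let $k=k(N)$. Suppose that $y^N$ lifts to $(ku'/v^{k+2})^*(K)$. The lift restricts on $\CP$ to a power series $f(y)$ in which the coefficient of $y^N$ is a unit. The composite of $p^r:\CP\to\CP$ with the $H$-map $\CP\to K$ is null, so $f(y+_F[p^r]y')=f(y)$. The coefficient of $y'$ gives $p^rf'(y)=0$. But $p^rN\doteq(vt)^{k+1}$ is nonzero modulo $v^{k+2}$.

(b) Let $\beta$ be the Bott class. The ring $bu_*(\CP)$ has basis $x(x-\beta)\cdots(x-(n-1)\beta)/n!$, $n\ge0$, where $|x|=2$, and the map $p^r$ sends $x$ to $p^rx$. So in the Pontryagin ring $bu_*(K)$,
\[
\frac{p^r}{n}\,x\prod_{0<i<n}\Bigl(\frac{p^r}{i}\,x-\beta\Bigr)=0\qquad(1\le n\le p^r).
\]
By induction on $n$, it follows that $(p^r/n)\beta^{n-1}x=0$. Take $n=p^{j+1}$ and put $a=a_j$. We obtain
\begin{equation}\label{hom}
p^{r-j-1}v^ax=0\quad\text{in }ku_*(K).
\end{equation}

Suppose that $t^{j-1}q\in\cZ_{b_j+1}$. Then $v^jt^{j-1}q=h_0^ju_0+h_0^{j-1}vu_1$ lifts to a class of grading $3$ with coefficients in $v^jku'/v^{a+1}ku'$. As $K$ is simply connected, it lifts to the connective cover $\m^j/\m^{a+1}$.

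By the proof of Lemma \ref{lift}(b), its boundary in $(\m^{a+1})^4(K)$ is the sum of a class from $v^{a+1}ku$ and a class which dies in $\m^a$. So, after a change in filtration $a$, our class lifts to $\m^j/v^{a+1}ku$. We obtain a class in $(ku/v^{a+1})^3(K)$ whose image in $H^3(K;\Z_p)=\Z/p^r$ is $p^j$ times a generator.

Since $K$ is rationally trivial, this class is the Bockstein of a class in $(ku/(v^{a+1},p^\infty))^2(K)$. The latter gives an $R$-linear map $ku_*(K)\to R/(v^{a+1},p^\infty)$, which sends $x$ to an element of $\Z/p^\infty$ of order $p^{r-j}$. This contradicts \eqref{hom}.
\end{proof}

The action $\CP\times K\to K$ sends a class $\xi$ to $\sum_i\psi_i(\xi)y'^i$. The operations $\psi_i$ are cap products with classes from $\CP$. They act on $ku^*(K)$, on $ku'^*(K)$, and on the spectral sequences. They commute with $\iota$, $\delta$, and multiplication by $ku^*(X)$. In mod $p$ cohomology, $\psi_i(y^n)=\binom niy^{n-i}$.

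\begin{proof}[Proof of Theorem \ref{diff}]
The $z_j$ are permanent cycles by Lemma \ref{zrel}. We show by induction on $j$ that \eqref{dy} holds for $k(N)<j$, and that the differentials of length at most $b_j$ on odd-graded classes are as stated. Assume this for $j-1$; there is nothing to assume if $j=1$. Then:
\begin{itemize}
\item[(i)] the odd part of $\cZ_{b_{j-1}+1}$, which contains all odd boundaries, is the $C$-span of the classes $t^{\min(j-1,k(N))}qy^{N-1}$;
\item[(ii)] the even part of $\cB_{b_{j-1}+1}$ is spanned by the $y^ic$ with $c$ of level $m<j$ and $N_m\mid i$.
\end{itemize}

\emph{Step 1: \eqref{dy} holds for $k=j-1$.} We may assume that $k\ge s$. If $k>s$, then $y^{N_k}\in\cZ_{k+1}$ by the Leibniz rule, and the classes in (i) with $k(N)<k$ lie in $\cB_{k+1}$. If $k=s$, there are no such classes. Among the remaining classes in (i), the only one of least grading is $t^kqy^{N_k-1}$. Hence $y^{N_k}\in\cZ_{k+1}$ in both cases, and $d_{k+1}(y^{N_k})$ is a multiple of that class. It is nonzero by Lemma \ref{dies}(a). The Leibniz rule gives \eqref{dy} for all $N$ with $k(N)=k$.

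\emph{Step 2: the possible targets.} Let $\sum y^ic_i$ be an even boundary from which the classes (ii) have been removed. It restricts to $0$ on $\CP$, so $c_i\in\Cb$. It is a permanent cycle, so applying \eqref{dy} for $k=s,\dots,j-1$ in turn shows that $c_i=0$ unless $N_j\mid i$. Thus all further targets lie, modulo (ii), in
\[
T_j=\langle y^ic:\ N_j\mid i,\ c\text{ of level}\ge j\rangle.
\]
The class of least grading in $T_j$ is $z_j$.

For $N_j\mid N$, put $x_N=t^{j-1}qy^{N-1}$. The other generators in (i) are now known to be boundaries. We claim that $d_nx_N=0$ for $b_{j-1}<n<b_j$, and that $d_{b_j}x_N=\kappa y^{N-N_j}z_j$ with $\kappa$ independent of $N$. We use induction on $n$ and then on $N$. Note that
\begin{equation}\label{deg}
\tfrac12|d_nx_N|=N-N_j+p^{j+1}+1-(p-1)(b_j-n).
\end{equation}

\emph{Step 3: $N\le pN_{j-1}$.} If $j>s$, then $N=N_j$, and the claim follows from \eqref{deg}. If $j\le s$, then $1\le N\le p$. The only possible early differential is $d_{b_j-1}x_p\doteq z_j$. This would leave no target for $d_{b_j}x_1$, contrary to Lemma \ref{dies}(b). By \eqref{deg}, $d_{b_j}x_N=\kappa_Ny^{N-1}z_j$, and applying $\psi_{N-1}$ shows that $\kappa_N=\kappa_1$.

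\emph{Step 4: $N>pN_{j-1}$.} Choose $\ell\ge j$ so that $Q=p^{\ell-j+1}N_{j-1}$ satisfies $Q<N\le pQ$. By (ii) and Lemma \ref{cycles}, $y^Qz_\ell$ is a permanent cycle. We have
\[
x_N\cdot z_\ell=x_{N-Q}\cdot y^Qz_\ell,
\]
so the claim for $x_N$ holds after multiplying by $z_\ell$. Since $N\le p^{\ell+1}$, the number \eqref{deg} is at most $p^{\ell+1}+p^{j+1}$. A monomial $y^iz_mM\in T_j$ of this grading has $m\le\ell$ and $z_\ell^{p-1}\nmid M$. Its product with $z_\ell$ is therefore again a basis monomial of $T_j$. So we may cancel $z_\ell$, and the claim follows.

Finally, the class $z_j$ is $v$-power torsion, so its symbol is a boundary. If $\kappa=0$, it is hit by a differential longer than $b_j$, whose source has lower grading than $x_{N_j}$. But all such classes in (i) are boundaries. So $\kappa\ne0$, and the induction is complete.

The sources and targets which we have found, together with the powers of $t$, form a basis of $V$. So there are no other differentials.
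\end{proof}

\begin{cor}\label{Einf}
The $E_\infty$-term for $\kut^*(K)$ consists of $\mathcal T$ and the following $v$-towers, all starting in filtration $0$:
\begin{itemize}
\item on $y^{N-N_j}z_j$, of height $a_j$, for $0\le j\le k(N)$;
\item on $y^{N-N_j}z_jM$, of height $b_j$, for $1\le j\le k(N)$ and $1\ne M\in\La_j$;
\item on $t^aqy^{N-1}M$, of height $k(N)+1$, for $a\ge k(N)$ and $1\ne M\in\La_{a+1}$.
\end{itemize}
In particular, the Adams filtration is the $v$-adic filtration, and each $\kut^n(K)$ is finite.
\end{cor}

\begin{proof}
We show by induction on $n$ that $d_n$, on the generators in Proposition \ref{E2}, is given by Theorem \ref{diff} with the appropriate powers of $v$. This is true modulo $v$-torsion in $E_n$.

In odd gradings, that torsion has filtration less than $n$, because \eqref{dy} removes the whole tower on $v^{a+1}t^aqy^{N-1}$ for $a\ge k(N)$. This settles the even generators.

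In even gradings, the torsion has filtration less than $a_j=b_j+j$, where $j$ is maximal with $b_j<n$. If $v^{a+1}t^aqy^{N-1}$ is still present in $E_n$, then $n\le b_{a+1}$ or $n\le k(N)+1\le a+1$. In both cases $j\le a$. So its differential has filtration $a+1+n>a_j$, and is as stated.

Each remaining odd generator has the form $xM$, with $x=t^aqy^{N-1}$ and $1\ne M\in\La_{a+1}$. Up to the torsion in $E_2$, which consists of permanent cycles, it is the image of $x$ under $\mu_M$. So its differential follows by naturality from the spectral sequence for $ku'$.

The first family has height $a_j=b_j+j$ because its sources have filtration $j$.
\end{proof}

\section{Exotic extensions}\label{extsec}

Let $\E=\kut^{\rm ev}(K)$. The \emph{residue} of $\xi\in\E$ is its mod $p$ reduction modulo $\im Q_0Q_1$. For $j\ge0$, let
\[
L_j=\{\xi\in\E:\ v^{b_j}\iota\xi=0\},\qquad I_j=\sum_{1\le i<j}z_iL_i.
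\]
These are ideals, and they are preserved by the $\psi_i$. For $0\le j\le k(N)$, choose $\zeta_{N,j}\in L_j$ with residue $y^{N-N_j}z_j$, and with $v\zeta_{N,0}=0$. This is possible by \eqref{dq}, Lemma \ref{lift}(b), and Proposition \ref{E2}.

A \emph{term} of \emph{level} $m$ and \emph{exponent} $n$ is a product $v^n\zeta_{N,m}M$ which represents an element of one of the even towers in Corollary \ref{Einf}. Each element of $\E$ has a unique \emph{expansion}, as an element of $\mathcal T$ plus a combination of terms with coefficients in $\{0,\dots,p-1\}$.

In $ku'^*(K)$, all towers of level $m$ have height $b_m$. Hence $\xi\in L_j$ if and only if all its terms satisfy $n\ge b_m-b_j$. We also have
\begin{equation}\label{L}
v^{b_j}L_j\cdot\E=0,\qquad pL_j\subset vL_j,\qquad z_j\in L_j.
\end{equation}
The first statement follows from Lemma \ref{lift}(d), and the second from Lemma \ref{lift}(a) and $p=vt$. For the third, a term of level $m>j$ and grading $|z_j|$ has $n\ge p^{j+1}+\dots+p^m\ge b_m-b_j$.

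\begin{thm}\label{rel}
The $\zeta_{N,j}$ can be chosen so that, for $0\le j\le k(N)$,
\begin{equation}\label{prel}
p\zeta_{N,j}=v\eta_{N,j}+v^{e_{j+1}}\xi_{N,j+1}.
\end{equation}
Here $\xi_{N,j+1}\in L_{j+1}$, and $\xi_{N,j+1}\doteq\zeta_{N,j+1}$ if $j<k(N)$. Also $\eta_{N,0}=\eta_{N,1}=0$, and for $j\ge2$
\[
\eta_{N,j}\equiv-z_{j-1}^{p-1}\zeta_{N^-,j-1}\pmod{vI_j},\qquad\text{where }N^-=N-N_j+N_{j-1}.
\]
\end{thm}

Note that $v^{b_{j-1}}\eta_{N,j}=0$ by \eqref{L}. So the relations \eqref{prel} at levels below $j$ imply that $v^{a_j}\zeta_{N,j}=0$.

\begin{proof}
We use induction on $j$. Stage $j$ makes the final choice of the $\zeta_{N,j}$ and a new choice of the $\zeta_{N,j+1}$.

Let $j=0$. By Lemma \ref{lift}(c), $v^p\zeta_{N,1}=p\lambda$ with $\lambda\in L_0$. The terms of $\lambda$ of level $m\ge1$ have exponent at least $b_m-1$, so $p$ times them lies in $v^{p+1}\E$. (For $m=1$, use $tz_1=0$.) But $v^p\zeta_{N,1}\notin v^{p+1}\E$, since $a_1=p+1$. Hence $p\zeta_{N,0}\doteq v^p\zeta_{N,1}$ modulo $v^{p+1}\E$. Thus $p\zeta_{N,0}=v^p\xi$, where the residue of $\xi$ is a unit times $y^{N-1}z_1$. We have $\xi\in L_1$, because $p\iota\zeta_{N,0}=tv\iota\zeta_{N,0}=0$. A unit multiple of $\xi$ is the new $\zeta_{N,1}$.

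Now let $j\ge1$, and assume \eqref{prel} at all lower levels.

\emph{Step 1: negligible terms.} Call a term $v^n\zeta_{N,m}M$ \emph{negligible} if $m\ge1$ and either $n>e_{\min(m,j)}$, or $n\ge2$ and $z_i\mid M$ for some $i<j$. Put
\[
H=v^2I_j+\sum_{1\le i<j}v^{e_i+1}L_i+v^{e_j+1}\E.
\]
This ideal is preserved by the $\psi_i$, and it contains the negligible terms. We show that the expansion of each element of $H$ consists of negligible terms.

Let $G$ be the $R$-span of the products $v^n\zeta_{N,m}M$, with $m\ge1$ and $M\in\La_m$, such that either $n\ge e_{\min(m,j)}$, or $n\ge1$ and $z_i\mid M$ for some $i<j$. Clearly $v^{e_j}\E\subset G$. Also $v^{e_i}L_i\subset G$ for all $i\ge1$, since $e_i+b_m-b_i\ge e_m$ when $m>i$. We prove by induction on $i$ that
\begin{equation}\label{G}
pL_i\subset G\quad\text{and}\quad vz_iL_i\subset G\qquad(1\le i<j).
\end{equation}

Let $\lambda=v^n\zeta_{N,m}M$ be a term in $L_i$. If $m\le i$, then $p\lambda\in vI_m+v^{e_{m+1}}L_{m+1}\subset G$, by \eqref{prel} and induction. If $m>i$, then $n\ge e_m-1$, so $p\lambda\in v^{e_m}L_m\subset G$. This proves the first inclusion.

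If $m=0$ or $m>i$, then $vz_i\lambda=0$ by \eqref{L}. Let $1\le m\le i$. If $z_i^{p-1}\nmid M$, then $vz_i\lambda\in G$ by definition. If $M=z_i^{p-1}M'$, then Lemma \ref{zrel} and \eqref{L} give $vz_i\lambda=-pv^n\zeta_{N,m}z_{i+1}M'\in pL_i$. This proves \eqref{G}.

Thus $H=vG$ is spanned by the negligible terms. By \eqref{G} and Lemma \ref{lift}(a), $p$ times a negligible term is a combination of negligible terms of greater exponent. So passing to the expansion introduces only negligible terms.

\emph{Step 2: the classes $\eps_N=p\zeta_{N,j}+vz_{j-1}^{p-1}\zeta_{N^-,j-1}$ lie in $H$.} Here $N_j\mid N$, and the second summand is $0$ if $j=1$. The relation $tz_j+z_{j-1}^p=0$ in $V$ shows that $\eps_N\in v^2\E$.

Suppose that the assertion fails. Let $n\ge2$ be the least exponent of a non-negligible term in any $\eps_N$, and take the least $N$ for which it occurs. Put $H^+=H+v^{n+1}\E$. We first observe:
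\begin{equation}\label{res}
\text{if $\lambda\in L_j$ and $\lambda'\in L_{j-1}$ have residue $0$, then $p\lambda+vz_{j-1}^{p-1}\lambda'\in H^+$.}
\end{equation}
Indeed, all their terms have positive exponent. For terms of $\lambda$ of level less than $j$, use \eqref{G}. For those of level $j$, use $v\eps_{N'}\in H^+$. Those of greater level have exponent at least $e_{j+1}-1\ge e_j$. The terms of $\lambda'$ of level less than $j$ contribute to $v^2I_j$, and the others contribute $0$ by \eqref{L}.

By \eqref{res} and Lemma \ref{zrel}, $\eps_{N_j}\equiv pz_j+vz_{j-1}^p\equiv0$ modulo $H^+$. So $i=N-N_j$ is positive. For $h>0$, \eqref{res} and the minimality of $N$ give $\psi_h\eps_N\equiv\binom ih\eps_{N-h}\equiv0$. Taking $h$ to be the greatest exponent of $y$ among the non-negligible terms of exponent $n$ in $\eps_N$, we see that no positive power of $y$ occurs. So these terms have the form $v^n\zeta_{N_m,m}M$.

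Choose $\ell$ with $N_\ell\le i<N_{\ell+1}$. Then $\ell\ge j$ and $i<p^\ell$. The class $\zeta_{2N_\ell,\ell}$ has residue $y^{N_\ell}z_\ell$, so \eqref{res} gives
\begin{equation}\label{move}
z_\ell\,\eps_N\equiv\zeta_{2N_\ell,\ell}\,\eps_{N-N_\ell}\equiv0\pmod{H^+}.
\end{equation}
On the other hand, each of the terms above satisfies
\begin{equation}\label{deg2}
p^{m+1}+\tfrac12|M|=i+p^{j+1}+(p-1)n,\qquad 2\le n\le e_{\min(m,j)}\le p^{\min(m,j)}.
\end{equation}
The right side of the equation is less than $2p^{\ell+1}$, so $m\le\ell$. Also $\frac12|M|<p^\ell+p^{j+1}$. Hence $z_\ell^{p-1}\nmid M$, except possibly when $p=2$ and $\ell=j$.

In that case $i=N_j$. If $z_j\mid M$, then $M=z_j$, since the term is not negligible. Then \eqref{deg2} reads $N_j=2^{m+1}+1-n$, which lies strictly between $2^m$ and $2^{m+1}$. This is impossible, so $z_\ell^{p-1}\nmid M$ in all cases.

We also have $n<b_m$. For $M\ne1$ this is part of the definition of a term, and for $M=1$ it holds because \eqref{deg2} forces $m>j$. Therefore $v^n\zeta_{N_m,m}Mz_\ell$ is again a non-negligible term. This contradicts \eqref{move}.

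\emph{Step 3: absorbing the negligible terms.} Expand $\eps_N$. Its terms which have a factor $z_i\mid M$ with $i<j$ lie in $v^2I_j$. Its other terms of level $m\le j$ have exponent greater than $e_m$. By \eqref{prel} at level $m-1$, each of these equals $pv\lambda$ modulo $v^2I_j$, where $\lambda$ is a multiple of some $\zeta_{N',m-1}$.

Subtract these classes $v\lambda$ from $\zeta_{N,j}$. This changes neither its residue nor $v^{e_j}\zeta_{N,j}$, because $e_j\ge a_{m-1}$. So the earlier relations persist. We obtain
\[
p\zeta_{N,j}=v\eta_{N,j}+\rho,
\]
where $\eta_{N,j}$ is as required, and all terms of $\rho$ have level $m>j$. Since $v^{b_j-1}\iota\rho=0$, their exponents are at least $b_m-b_j+1$. Hence $\rho=v^{e_{j+1}}\xi$, where $\xi\in L_{j+1}$ and the residue of $\xi$ involves only level $j+1$.

It remains to identify this residue when $j<k(N)$. Write $v^{b_j-1}\iota\zeta_{N,j}=\delta x$. By Theorem \ref{diff}, $x\doteq t^{j-1}qy^{N-1}$ modulo $\cZ_{b_j+1}$, and $t$ maps the odd part of $\cZ_{b_j+1}$ into $\cZ_{b_{j+1}+1}$. Now
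\[
\delta(tx)=v^{b_j-2}p\,\iota\zeta_{N,j}=v^{b_{j+1}-1}\iota\xi.
\]
So $\bar\xi\doteq d_{b_{j+1}}(t^jqy^{N-1})\doteq y^{N-N_{j+1}}z_{j+1}$. A unit multiple of $\xi$ is the new $\zeta_{N,j+1}$.
\end{proof}

We now assemble these classes. A \emph{system} on $A_j$ or $B_j$ assigns elements of $\E$ to the generators so that all relations in Definition \ref{ABdef} hold, except that the relation for $p\cdot z_j$ may have an extra term. We call that term the \emph{defect}. A system with defect $0$ is a homomorphism.

\begin{lem}\label{sys}
{\rm(a)} For $0\le j\le k(N)$, there is a system $f_{N,j}$ on $A_j$ with defect $v^{e_{j+1}}\xi_{N,j+1}$, such that $f_{N,j}(z_j)=\zeta_{N,j}$ and $f_{N,j}(z_mY_m\cdots Y_{j-1})\doteq\zeta_{N,m}$. It sends each generator $g$ to a class whose residue is a unit times $y^{N-N_j}g$.

{\rm(b)} For $j\ge1$, each element of $I_{j+1}$ is the image of $z_j$ under a homomorphism $B_j\to\E$.
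\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. By \eqref{L}, once $f_{N,j}$ exists, $\lambda f_{N,j}$ is a system on $B_j$ for every $\lambda\in\E$. It is a homomorphism if $\lambda$ is a multiple of $z_j$.

(a) On generators whose last letter is $Y_{j-1}$, use the unit multiple of $f_{N,j-1}$ with defect $v^{e_j}\zeta_{N,j}$. On those whose last letter is $z_{j-1}^{p-1}$, use $-z_{j-1}^{p-1}f_{N^-,j-1}+vf$. Here $f$ is a homomorphism given by (b), chosen so that this sum sends $z_{j-1}$ to $\eta_{N,j}$.

(b) It suffices to treat $\eta=z_i\lambda$, where $\lambda\in L_i$ and $1\le i\le j$. Then $v^{b_j}\eta=0$. By Lemma \ref{zrel}, $p\eta=0$ if $i=1$, and otherwise $p\eta=v\eta'$ with $\eta'=-z_{i-1}^p\lambda\in I_j$. So induction defines the map on generators whose last letter is $z_{j-1}^{p-1}$.

For the generators with last letter $Y_{j-1}$, we need a system on $B_{j-1}$ with defect $v^{e_j}\eta$. If $i<j$, this defect is $0$, and we use the zero system. If $i=j$, then by \eqref{L} only the terms $v^n\zeta_{N',j}M$ of level $j$ in $\lambda$ contribute to $v^{e_j}\eta$. We use the corresponding combination of the systems $v^nz_jMf_{N',j-1}$.
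\end{proof}

\begin{proof}[Proof of Theorem \ref{evthm}]
Let $k=k(N)$. We first remove the defect of $f_{N,k}$. It lies in $v^{e_{k+1}}L_{k+1}$, so its terms $v^n\zeta_{N',m}M$ have $m>k$ and $n\ge b_m-b_k+1$. It is killed by $v^{a_k}$, so those with $M=1$ have $n\ge a_m-a_k$.

If $m>k+1$ and $n\ge b_m-b_k+1$, then $v^{n-e_m+1}\eta_{N',m-1}=0$, and so
\[
v^n\zeta_{N',m}\doteq v^{n-e_m}p\,\zeta_{N',m-1}.
\]
Apply this repeatedly. When $M\ne1$, use Lemma \ref{lift}(a) for $X$ at each step to exchange the factor $p$ for a factor $v$. In both cases the lower bound on the exponent is preserved. We find that the defect has the form $\sum\gamma_{N'}v^{e_{k+1}}\xi_{N',k+1}$, where $k(N')>k$ and $\gamma_{N'}\in ku^{2(N-N')}(X)$. Thus
\[
f_N=f_{N,k}-\sum\gamma_{N'}f_{N',k}
\]
is a homomorphism $A_k\to\E$. Here $N'\ne N$, and $\gamma_{N'}$ is divisible by $v$ if $N'>N$. So $f_N(g)$ has residue a unit times $y^{N-N_k}g$, plus monomials with a smaller exponent of $y$.

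Map the summand $y^{N-N_k}A_k$ by $f_N$. For $y^iM\in\M_j$, put $N=i+N_j$. If $z_j\mid M$, map $y^iMB_j$ by $Mf_{N,j}$. Otherwise the definition of $\M_j$ gives $k(N)=j$, and we use $Mf_N$.

Each even monomial in Corollary \ref{Einf} names exactly one generator of exactly one summand. To find the summand, start with $y^iz_jM$, and form $y^{i'}z_j^e$ as in the definition of $\M_j$. If this equals $Y_j$ or $z_j^{p-1}$, remove that factor, replace the initial $z_j$ by $z_{j+1}$, and repeat. The process stops at the name of the generator $z_k$ of the summand.

By induction on the exponent of $y$, the sum of our maps and the inclusion of $\mathcal T$ is onto modulo $v$. Hence it is onto. In each grading, Definition \ref{ABdef} bounds the order of the source by the order of $\E$ given by Corollary \ref{Einf}. So the map is an isomorphism.
\end{proof}

\section{Extensions in odd gradings}\label{oddsec}

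Let $U=ku'^{\,\rm odd}(K)$, and let $U_h$ be the kernel of $v^h$ on $U$. By \eqref{dy}, there are classes $\omega_N\in U$, with symbol a unit times $t^{k(N)}qy^{N-1}$, such that $v^{k(N)}\omega_N=\delta(y^N)$. In particular $v^{k(N)+1}\omega_N=0$.

In this section, a \emph{term} is a product
\[
v^nt^aM\omega_N,\qquad 0\le n<k(N),\quad a\ge0,\quad M\in\La_{k(N)+a+1}.
\]
By Theorem \ref{diff}, each element of $U/U_1$ has a unique expansion in these terms, with coefficients in $\{0,\dots,p-1\}$.

\begin{prop}\label{omega}
The $\omega_N$ can be chosen so that $vz_{k(N)}\omega_N=0$.
\end{prop}

\begin{proof}
Fix $k$, and assume this for all $N'$ with $k'=k(N')<k$. By Lemma \ref{zrel}, such an $\omega_{N'}$ is annihilated modulo $U_1$ by $tz_{k'+1}$, and by $z_m^p+tz_{m+1}$ for $m>k'$.

Call a term $v^nt^aM\omega_{N'}$ \emph{negligible} if $k(N')<k$ and $z_i\mid M$ for some $i$ with $k\le i\le k+a$. By these relations, the negligible terms are, up to sign and modulo $U_1$, the nonzero products of $z_k$ with terms having $k(N')<k$. Let $H$ be the group which they generate together with $U_1$. It is closed under multiplication by $v$, $t$, and $\La_{k+1}$, and the expansions of its elements contain only negligible terms.

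For $N_k\mid N$, put $\Omega_N=v^{k(N)-k}\omega_N$, and put $\Omega_0=0$. Then $v^k\Omega_N=\delta(y^N)$. We show that $z_k\Omega_N\in H$ for all such $N$. If not, let $n$ be the least exponent of $v$ in a non-negligible term of any $z_k\Omega_N$, and take the least $N$ for which it occurs. Every term in $U_k$ either has $k(N')<k$ or is a multiple of $v\Omega_{N'}$. Hence
\[
H^+:=H+v^{n+1}U=U_1+z_kU_k+v^{n+1}U.
\]
The second description shows that $H^+$ is preserved by the $\psi_h$ and by multiplication by $\E$.

Choose $\ell\ge k$ with $N_\ell\le N<N_{\ell+1}$. Modulo $U_k$, we have
\[
\psi_h\Omega_N\equiv\tbinom Nh\Omega_{N-h},\qquad z_\ell\Omega_N\equiv\zeta_{2N_\ell,\ell}\,\Omega_{N-N_\ell},
\]
as one sees on multiplying by $v^k$. By the minimality of $N$,
\begin{equation}\label{move2}
\psi_h(z_k\Omega_N)\in H^+\quad(h>0),\qquad z_\ell\cdot z_k\Omega_N\in H^+.
\end{equation}

Let $v^nt^aM\omega_{N'}$ be a non-negligible term of $z_k\Omega_N$, and let $k'=k(N')$. We have $\binom{N'-1}{N'-N_{k'}}\equiv1\pmod p$. So \eqref{move2}, with $h=N'-N_{k'}$, forces $N'=N_{k'}$.

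Next, $M\ne1$. Indeed, the symbol of any $\xi\in\E$ is killed by a power of $t$, so some power of $t$ carries $v\iota\xi$ into $v^2\iota\E$. Iterating, we see that every element of $\E\cdot U$ is $t$-power torsion modulo $U_1$. But the terms with $M=1$ stay independent when multiplied by any power of $t$.

Comparing gradings gives
\begin{equation}\label{deg3}
\tfrac12|M|=N-N_{k'}+p^{k+1}+1+(p-1)(k-k'-a+n).
\end{equation}
Let $m>k'+a$ be the least index in $M$. If all indices in $M$ were less than $k$, we would have $\frac12|M|<p^{k+1}+(p-1)(k-m)$, contrary to \eqref{deg3}. Also $z_k\nmid M$, since the term is not negligible. So $M$ has an index greater than $k$.

Now $N\le N_{\ell+1}-N_k\le p^\ell-p^{k-1}$, $n<k'$, and $(p-1)(k-1)<p^{k-1}$. So \eqref{deg3} gives $\frac12|M|<p^\ell+p^{k+1}$. Consequently $\ell>k$, and all indices in $M$ are less than $\ell$. Thus $M$ has an index strictly between $k$ and $\ell$, and $v^nt^aMz_\ell\,\omega_{N'}$ is again a non-negligible term. This contradicts \eqref{move2}.

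Finally, let $k(N)=k$. The class $z_k\omega_N$ lies in $H$ and has symbol $0$. So $z_k\omega_N\equiv vz_kw$ modulo $U_1$, where $w$ is a combination of terms with $k(N')<k$. Replace $\omega_N$ by $\omega_N-vw$. This changes neither its symbol nor $v^k\omega_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oddthm}]
Let $\ell>k=k(N)$. By Lemmas \ref{zrel} and \ref{lift}(a), there are classes $\xi_0=z_\ell,\xi_1,\dots,\xi_{\ell-k}$ in $\kut^{\rm ev}(X)$ with $p\xi_a=v\xi_{a+1}$ and
\[
\xi_{\ell-k}=z_kW+v^{k+1}\lambda,\qquad W=\pm(z_k\cdots z_{\ell-1})^{p-1}.
\]
By Lemma \ref{lift}(d), we can choose $\mu=\mu_{z_\ell}$ so that $\mu t^{\ell-k}=z_k\mu_W+v^{k+1}\mu_\lambda$. Put $g_a=\mu(t^a\omega_N)\in ku^{\rm odd}(K)$. Then $v^{k+1}g_a=0$ and $pg_a=vg_{a+1}$, and $vg_{\ell-k}=0$ by Proposition \ref{omega}.

So $z_{\ell-k-a,\ell}\mapsto Mg_a$ defines a homomorphism from $qy^{N-1}MS_{k,\ell}$ to $ku^{\rm odd}(K)$. The symbol of $Mg_a$ is a unit times $t^{k+a}qy^{N-1}z_\ell M$. These symbols run exactly once through the odd towers of Corollary \ref{Einf}. Hence the sum of these maps and the inclusion of $\mathcal T$ is onto, and it is bijective by comparison of orders.
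\end{proof}

\section{The space $K(\Z,3)$}\label{Xsec}

\begin{proof}[Proof of Theorem \ref{Xthm}]
We repeat the arguments with $y$ omitted, with $N=1$ throughout, and with $k(1)=\infty$.

Now $V=C\oplus qC$. Inductively, the odd classes left after page $b_{j-1}$ form $t^{j-1}qC$, and the lowest possible target is $z_j$. This must be hit, since it is $v$-power torsion. So $d_{b_j}(t^{j-1}q)\doteq z_j$. The proof of Corollary \ref{Einf} gives $\mathcal T$ and the first two families of towers.

The proofs of Theorem \ref{rel} and Lemma \ref{sys} then apply. Expansions are now $v$-adically convergent series, and Step 2 needs only the case $N=N_j$. Let $A_\infty$ be defined like $A_k$, using infinite words in which almost all letters are $Y_i$. After rescaling by units, each $f_{1,j}$ extends $f_{1,j-1}$. Together they give a homomorphism $A_\infty\to\kut^*(X)$. Map $z_k^eMB_k$ by $z_k^eMf_{1,k}$.

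As in the proof of Theorem \ref{evthm}, the sum of these maps and the inclusion of $\mathcal T$ is an isomorphism modulo $v^n$ for every $n$. So it is an isomorphism after $v$-adic completion. In a fixed grading, $A_\infty/v^n=A_k/v^n$ for large $k$, so the completion of $A_\infty$ is $\varprojlim A_k$. The other summands are finite in total in each grading, and are unchanged by completion.
\end{proof}

\end{document}
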